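\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\bD}{\bar{\Delta}}
\newcommand{\tod}{\stackrel{\mathcal D}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

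\title{Limit theory for point processes in manifolds\\ without de-Poissonization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a sum of locally determined scores over $n$ i.i.d.\ points of a $C^1$
submanifold of $\R^d$. Penrose and Yukich found the asymptotic variance of such a
sum and proved that it is asymptotically normal. We give a short proof of their
theorem by revealing the points one at a time. The martingale differences are
averaged add-one costs, and their conditional variances obey a law of large
numbers, which yields both conclusions at once. The proof needs no continuity of
the density, and only a moment of order $p>2$ for the score of a typical point.
We also recover the accompanying laws of large numbers and the results for
Poisson input.

\medskip
\noindent\emph{AMS subject classifications.} Primary 60F05; secondary 60D05.

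\noindent\emph{Key words.} Manifolds, nearest neighbors, add-one cost, martingale
central limit theorem.
\end{abstract}

\section{Introduction}\label{intro}

Many estimators of the dimension, volume or entropy of a data set use only the
distances between nearby observations. For i.i.d.\ data $Y_1,\ldots,Y_n$ on an
$m$-dimensional manifold $\M\subset\R^d$, they lead to sums
\begin{equation}\label{stat}
\sum_{i=1}^n \xi\bigl(n^{1/m}Y_i,\{n^{1/m}Y_j\}_{j=1}^n\bigr),
\end{equation}
where the score $\xi(y,\Y)$ sees only the $k$ nearest neighbors of $y$ and the
points within a fixed distance of $y$. The main theorem of Penrose and Yukich
\cite[Theorem 3.2]{PY13} gives the asymptotic variance of \eqref{stat} and a
central limit theorem, assuming moments of some order $p>2$.

The proof in \cite{PY13} first treats a Poisson sample. Its variance is found from
a covariance decay estimate, and its normality from Stein's method on a dependency
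graph assembled from the charts of $\M$. A de-Poissonization argument, which needs
the limits of several mixed moments at different sample sizes, then leads back to
\eqref{stat}. Substantial parts of these steps are carried over from
\cite{PeEJP,PY05}.

Our aim is to prove the theorem without any of these steps. Reveal
$Y_1,\ldots,Y_n$ in the order of their indices. The $i$th martingale difference of
\eqref{stat} is the cost of adding $Y_i$ to the other points, averaged over the
future and then centered. Its conditional variance is built from two averages over
the position of $Y_i$. Since the cost is local, these averages become
deterministic. If $i/n\to t$, the conditional variance tends to
\[
\E[Z_1Z_2]-(\E Z_1)^2,
\]
where $Z_1$ and $Z_2$ are the costs of adding the origin to two Poisson processes,
in a random tangent plane, which share a proportion $t$ of their points. The
martingale central limit theorem does the rest, and the limiting variance is the
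integral of this expression over $t\in(0,1)$. The subtracted square, which in
\cite{PY13} comes from de-Poissonization, is here just the squared mean in a
variance. Only qualitative local convergence is needed, so the manifold enters
through one elementary lemma.

Section \ref{results} states the results and relates them to earlier work.
Sections \ref{geom}--\ref{mainproof} prove the main theorem, Theorem \ref{CLT}.
Section \ref{other}, which that proof does not use, deduces the other two general
theorems of \cite{PY13}.

\section{General limit theorems}\label{results}

\subsection{Terminology and definitions}

The setting is that of \cite{PY13}. Let $\M$ be an $m$-dimensional embedded $C^1$
submanifold of $\R^d$, closed as a subset, with volume element $dy$. Let $\kappa$
be a probability density on $\M$, put $\mu(dy):=\kappa(y)\,dy$, and let $\K$ be the
support of $\mu$. Write $B_t(x)$ for the closed Euclidean ball of radius $t$ about
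$x$. We write $\kappa\in\mathbb P_b(\M)$ if $\kappa$ is bounded and $\K$ is compact.
We write $\kappa\in\mathbb P_c(\M)$ if in addition $\inf_\K\kappa>0$ and
\[
\inf\Bigl\{t^{-m}\int_{B_t(x)\cap\K}dy:\ x\in\K,\ 0<t\le\diam\K\Bigr\}>0 .
\]
Let $Y_1,Y_2,\ldots$ be independent with law $\mu$, and put
$\Y_n:=\{Y_1,\ldots,Y_n\}$. Let $\Po_\la$ be a Poisson process with intensity
measure $\la\mu$, and $\cH_a$ a Poisson process of constant intensity $a$ in
$\R^m\subset\R^d$.

Fix an integer $k\ge0$, a real $r\ge0$ and $\rho\in(0,\infty]$. For locally finite
$\X\subset\R^d$, put $\X^x:=\X\cup\{x\}$. Let $N_k(x,\X)$ be the distance from $x$
to its $k$th nearest neighbor in $\X\setminus\{x\}$, read as $0$ if $k=0$ and as
$\infty$ if there are too few points. Put $R(x,\X):=\max(r,N_k(x,\X))$.

A \emph{score} is a measurable real function $\xi(x,\X)$, with the convention
$\xi(x,\X)=\xi(x,\X^x)$. Throughout, $\xi$ belongs to the class $\Xi(k,r)$. This
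means that it is invariant under translations and rotations of $\R^d$, and that:
\begin{itemize}
\item[(i)] $\xi(x,\X)=\xi(x,\X\cap B_{R(x,\X)}(x))$ whenever $R(x,\X)<\infty$;
\item[(ii)] for each $j$, the function
$(x_1,\ldots,x_j)\mapsto\xi(\0,\{x_1,\ldots,x_j\})$ on $(\R^d)^j$ is continuous at
Lebesgue-almost every point of $(\R^m)^j$.
\end{itemize}
For $\la>0$ and finite $\Y$, define
\[
\xi_\la(y,\Y):=\xi(\la^{1/m}y,\la^{1/m}\Y)\,\1\{N_k(y,\Y)<\rho\},\qquad
H_\la(\Y):=\sum_{y\in\Y}\xi_\la(y,\Y).
\]
The indicator is omitted when $\rho=\infty$, and then $H_n(\Y_n)$ is the sum
\eqref{stat}. The limiting variances involve
\begin{align}
V^\xi(a)&:=\E\,\xi(\0,\cH_a)^2+a\int_{\R^m}\bigl\{\E[\xi(\0,\cH_a^u)\xi(u,\cH_a^{\0})]
-(\E\,\xi(\0,\cH_a))^2\bigr\}\,du,\label{Vdef}\\
\delta^\xi(a)&:=\E\,\xi(\0,\cH_a)+a\int_{\R^m}\E[\xi(\0,\cH_a^u)-\xi(\0,\cH_a)]\,du,
\label{ddef}\\
\tau^2&:=\int_\M V^\xi(\kappa(y))\,\mu(dy),\qquad
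\sigma^2:=\tau^2-\Bigl(\int_\M\delta^\xi(\kappa(y))\,\mu(dy)\Bigr)^2.\label{sdef}
\end{align}

\subsection{Statement of results}

\begin{theo}[Laws of large numbers]\label{LLN}
Let $\kappa$ be any probability density on $\M$, and suppose that
$\limsup_n\E|\xi_n(Y_1,\Y_n)|^p<\infty$ for some $p>1$. Then
\[
n^{-1}H_n(\Y_n)\to\int_\M\E\,\xi(\0,\cH_{\kappa(y)})\,\mu(dy)
\]
in $L^s$ for every $s\in[1,p)$. Under the hypotheses of Theorem \ref{CLT}, the
convergence is also almost sure.
\end{theo}

\begin{theo}[Variance asymptotics and CLT]\label{CLT}
Let $\kappa\in\mathbb P_b(\M)$, and if $k\ge1$ let $\kappa\in\mathbb P_c(\M)$.
Suppose that for some $p>2$,
\begin{equation}\label{mom}
\limsup_{n\to\infty}\ \max_{\ell\in\{n-1,n\}}\E|\xi_n(Y_1,\Y_\ell)|^p<\infty .
\end{equation}
Then the integrals in \eqref{Vdef} and \eqref{ddef} converge absolutely at
$a=\kappa(y)$ for $\mu$-almost every $y$, and those in \eqref{sdef} converge
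absolutely. Moreover,
\[
n^{-1}\Var H_n(\Y_n)\to\sigma^2,\qquad
n^{-1/2}\bigl(H_n(\Y_n)-\E H_n(\Y_n)\bigr)\tod\NN(0,\sigma^2).
\]
\end{theo}

\begin{remarks}
(i) (\emph{Comparison with} \cite{PY13}.) Theorem 3.2 of \cite{PY13} assumes that
$\E|\xi_n(y,\Y_\ell\cup\mathcal A)|^p$ is bounded uniformly over $n$, $y\in\K$,
$\ell\in[n/2,3n/2]$ and sets $\mathcal A\subset\K$ of at most three points. Taking
$\mathcal A=\varnothing$ and integrating over $y$ gives \eqref{mom}, so Theorem
\ref{CLT} contains that result. Its further assumptions, a Poisson moment bound and
a.e.\ continuity of $\kappa$, are not needed. Likewise Theorem \ref{LLN} contains
Theorem 3.1 of \cite{PY13}, where almost sure convergence requires $p>5$.

(ii) (\emph{Singular scores}.) Let $\kappa\in\mathbb P_c(\M)$ and
$N:=n^{1/m}N_1(Y_1,\Y_\ell)$, $\ell\in\{n-1,n\}$. By \eqref{vol} and \eqref{tail}
below, $P[N\le t]\le Ct^m$ and $P[N>t]\le2e^{-ct^m}$. Hence \eqref{mom} holds for
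$\log N_1$ and for $N_1^\alpha$ with $\alpha>-m/2$. These scores give the Shannon
and R\'enyi entropy estimators. In \cite{PY13} the logarithm and the negative
powers need a separate truncation argument.

(iii) (\emph{Related work}.) Chatterjee \cite{Ch} and Lachi\`eze-Rey, Schulte and
Yukich \cite{LSY} give rates of normal approximation directly for binomial input.
They need more than four moments, and the order of the variance has to be supplied
separately. The bounds of Trauthwein \cite{Tra} and Trauthwein and Yukich \cite{TY}
concern Poisson input. Trinh \cite{Tri} has a short proof for Poisson input in
$\R^d$, by independent blocks, and reaches binomial input by de-Poissonization.

(iv) (\emph{Sources of the method}.) Martingales and add-one costs were used by
Kesten and Lee \cite{KL} and Penrose and Yukich \cite{PY01}, who reveal a Poisson
process region by region and then de-Poissonize. Revealing i.i.d.\ points in index
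order is a classical route to concentration inequalities \cite{St}, and our
resampling of the future is close in spirit to \cite{Ch}. The two-point argument
of Lemmas \ref{Poilim} and \ref{average} is the one used for laws of large numbers
in \cite{PY03,PeBer,PY13}. Here it is applied to conditional variances. The
exchange of two points in Lemma \ref{moment} is a case of the mass transport
principle; see \cite{AL}. For Poisson variances expressed through add-one costs,
see \cite{LP11,CT}.
\end{remarks}

The last result contains Theorem 3.3 of \cite{PY13}. There, for $p>3$ and
$\sigma^2>0$, the rate is $(\log\la)^{3m}\la^{-1/2}$; this follows on taking $q=3$
below, since $\tau^2\ge\sigma^2$. Let $\Phi$ be the standard normal distribution
function.

\begin{theo}[Poisson input]\label{PoCLT}
Let $\kappa$ be as in Theorem \ref{CLT}, and suppose that
$\sup_{\la\ge1,\,y\in\K}\E|\xi_\la(y,\Po_\la)|^p<\infty$ for some $p>2$. Put
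$F_\la:=H_\la(\Po_\la)$. Then $\la^{-1}\Var F_\la\to\tau^2<\infty$ and
$\la^{-1/2}(F_\la-\E F_\la)\tod\NN(0,\tau^2)$. If $\tau^2>0$, $q\in(2,3]$ and $q<p$,
then there is a constant $C$ such that, whenever $\la\ge2$ and $\Var F_\la>0$,
\begin{equation}\label{rate}
\sup_{t\in\R}\Bigl|P\Bigl[\frac{F_\la-\E F_\la}{\sqrt{\Var F_\la}}\le t\Bigr]-\Phi(t)\Bigr|
\le C(\log\la)^{q-1}\la^{1-q/2}.
\end{equation}
\end{theo}

\subsection{Standard tools}

Locally finite sets are viewed as counting measures, with the vague topology. We
use the basic theory of weak convergence \cite{Bill}, including that of point
processes \cite[Chapter 3]{Res}. Beyond this, the proof of Theorem \ref{CLT} uses
three textbook results. The last two serve only to write the limiting variance in
the form \eqref{sdef}.

\smallskip
\emph{Martingale central limit theorem} \cite[Corollary 3.1]{HH}. For each $n$, let
$D_{n,1},\ldots,D_{n,n}$ be martingale differences for a filtration $(\F_i)$.
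Suppose they are uniformly bounded in $L^q$ for some $q>2$, and that
$n^{-1}\sum_i\E[D_{n,i}^2\mid\F_{i-1}]$ tends in probability to a constant $v$.
Then $n^{-1/2}\sum_iD_{n,i}\tod\NN(0,v)$.

\smallskip
\emph{Mecke formula} \cite[Theorem 4.4]{LP}. Let $\eta$ be a Poisson process in
$\R^d$ with diffuse, locally finite intensity measure $\Lambda$. For $f\ge0$, the
expected sum of $f(x_1,\ldots,x_j,\eta)$ over $j$-tuples of distinct points of
$\eta$ equals $\int\E f(x_1,\ldots,x_j,\eta\cup\{x_1,\ldots,x_j\})\,d\Lambda^j$.

\smallskip
\emph{Covariance identity} \cite[Theorem 20.2]{LP}. For $t\in(0,1)$, write
$\eta=\eta_0\cup\eta_1$ and put $\eta[t]:=\eta_0\cup\eta_2$, where
$\eta_0,\eta_1,\eta_2$ are independent Poisson processes with intensity measures
$t\Lambda$, $(1-t)\Lambda$, $(1-t)\Lambda$. Put
$\nabla_xF(\eta):=F(\eta^x)-F(\eta)$. If $F(\eta),G(\eta)\in L^2(P)$ and
$\nabla F,\nabla G\in L^2(P\otimes\Lambda)$, then
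\begin{equation}\label{covid}
\Cov(F(\eta),G(\eta))=\int_0^1\!\!\int\E\bigl[\nabla_xF(\eta)\,\nabla_xG(\eta[t])\bigr]
\,\Lambda(dx)\,dt .
\end{equation}

From now on $n$ and $\la$ are large, and $c,C$ are positive constants which do not
depend on them and may change from line to line.

\section{Geometrical preliminaries}\label{geom}

For $y\in\M$, choose a rotation $A_y$ taking the tangent space at $y$ to $\R^m$, and
put $T_{n,y}(x):=n^{1/m}A_y(x-y)$. Call $y$ \emph{regular} if $\kappa(y)>0$ and
\begin{equation}\label{blow}
n\int f(T_{n,y}x)\,\mu(dx)\to\kappa(y)\int_{\R^m}f(u)\,du
\qquad\text{for all }f\in C_c(\R^d).
\end{equation}

\begin{lemm}\label{geomlem}
For any density $\kappa$, $\mu$-almost every point is regular. If $\kappa$ is as in
Theorem \ref{CLT}, then for all $x\in\R^d$ and $t>0$,
\begin{equation}\label{vol}
\mu(B_t(x))\le Ct^m,\qquad\text{and}\quad
\mu(B_t(x))\ge ct^m\ \text{ if }k\ge1,\ x\in\K,\ t\le\diam\K .
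\end{equation}
\end{lemm}

\begin{proof}
By the inverse function theorem, near $\0$ the set $A_y(\M-y)$ is the graph of a
$C^1$ function $h$ on a ball in $\R^m$, with $h(\0)=\0$ and $h'(\0)=0$. Its volume
element is $J(u)\,du$, with $J$ continuous and $J(\0)=1$. By bounded convergence,
\[
n\int_\M f(T_{n,y}x)\,dx=\int f\bigl(u,n^{1/m}h(n^{-1/m}u)\bigr)J(n^{-1/m}u)\,du
\to\int_{\R^m}f(u)\,du .
\]
This gives \eqref{blow} whenever
$\int_{\M\cap B_t(y)}|\kappa(x)-\kappa(y)|\,dx=o(t^m)$ as $t\to0$. By Lebesgue's
differentiation theorem, applied in countably many such graphs, that holds for
almost every $y$.

If $\K$ is compact, it is covered by finitely many such graphs with $h$ Lipschitz
and $J\le2$. The part of each graph in $B_t(x)$ projects into a ball of radius $t$,
which gives the upper bound in \eqref{vol}. The lower bound is immediate from the
definition of $\mathbb P_c(\M)$.
\end{proof}

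\section{Weak convergence lemmas}\label{weak}

\begin{lemm}\label{Poilim}
Let $y\ne y'$ be regular and let $\ell/n\to t\in(0,\infty)$. Then
$(T_{n,y}\Y_\ell,T_{n,y'}\Y_\ell)$ converges in distribution to a pair of
independent Poisson processes in $\R^m$ with intensities $t\kappa(y)$ and
$t\kappa(y')$.
\end{lemm}

\begin{proof}
Let $f,g\in C_c(\R^d)$ be nonnegative. For large $n$ the functions
$f\circ T_{n,y}$ and $g\circ T_{n,y'}$ have disjoint supports, so the joint Laplace
functional is
\[
\Bigl(1-\int(1-e^{-f\circ T_{n,y}})\,d\mu-\int(1-e^{-g\circ T_{n,y'}})\,d\mu\Bigr)^\ell .
\]
By \eqref{blow}, it tends to
$\exp\bigl(-t\kappa(y)\int_{\R^m}(1-e^{-f})-t\kappa(y')\int_{\R^m}(1-e^{-g})\bigr)$.
\end{proof}

Adding a point $y\notin\Y$ to $\Y$ changes the contribution of $x\in\Y^y$ by
\[
\partial_n(x;y,\Y):=\xi_n(x,\Y^y)-\xi_n(x,\Y)\1\{x\ne y\}.
\]
Define $\partial$ in the same way from $\xi$. Put $d_n(x,y):=n^{1/m}\|x-y\|$ and
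\[
\Delta_n^L(y,\Y):=\sum_{x\in\Y^y:\,d_n(x,y)\le L}\partial_n(x;y,\Y),\qquad
\Delta^L(\X):=\sum_{x\in\X^{\0}:\,\|x\|\le L}\partial(x;\0,\X).
\]
Let $\bD_n^L$ and $\bD^L$ be the corresponding sums of absolute values. We omit $L$
when it is infinite. Thus $\Delta_n(y,\Y)=H_n(\Y^y)-H_n(\Y)$ is the \emph{add-one
cost}, while $\Delta_n^0(y,\Y)=\xi_n(y,\Y)$.

\begin{lemm}\label{cont}
Let $y\in\M$ and $a>0$. Almost every realization $\cH$ of $\cH_a$ has the following
property. If $\cZ_n\not\ni y$ are finite sets with $T_{n,y}\cZ_n\to\cH$, then for
each integer $L\ge0$,
\[
\Delta_n^L(y,\cZ_n)\to\Delta^L(\cH)\quad\text{and}\quad\bD_n^L(y,\cZ_n)\to\bD^L(\cH).
\]
\end{lemm}

\begin{proof}
Almost surely $\cH$ is infinite and has no point of integer norm. Let $B$ be a ball
of integer radius about $\0$, and let $\X$ be $\cH\cap B$ or $\cH^{\0}\cap B$. Given
their number, the points of $\cH\cap B$ are independent and uniform. So for each
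point $x$ of $\X$, the vector $(x'-x)_{x'\in\X\setminus\{x\}}$ has a Lebesgue
density, and is almost surely a continuity point in condition (ii). Discard the
countably many exceptional null sets.

Given $L$, choose $B$ so large that its interior contains $B_L(\0)$ and each ball
$B_{R(x,\cH)}(x)$ with $x\in\cH^{\0}\cap B_L(\0)$. Put $\X_n:=T_{n,y}\cZ_n$. By vague
convergence, for large $n$ the points of $\X_n\cap B$ can be matched bijectively
with those of $\cH\cap B$, each converging to its partner. Let $x_n\to x\in B_L(\0)$
be such a pair, or let $x_n=x=\0$. Then eventually
$B_{R(x_n,\X_n)}(x_n)\subset B$. By (i), the scores $\xi(x_n,\X_n)$ and
$\xi(x_n,\X_n^{\0})$ can be computed from the points in $B$. By continuity they tend
to $\xi(x,\cH)$ and $\xi(x,\cH^{\0})$. The cutoff condition, which now reads
$N_k<\rho n^{1/m}$, eventually holds. Since $\xi$ is invariant under rigid motions,
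the sums converge term by term.
\end{proof}

The next lemma turns convergence at two points into a law of large numbers.

\begin{lemm}\label{average}
Let $X_n,X_n'$ be conditionally i.i.d.\ given a $\sigma$-field $\G_n$, and bounded
in $L^p$ for some $p>1$. Suppose $(X_n,X_n')\tod(X,X')$ with $X$ and $X'$
independent. Then $\E[X_n\mid\G_n]\to\E X$ in $L^s$ for all $s\in[1,p)$.
\end{lemm}

\begin{proof}
Let $\phi(x):=\max(-b,\min(x,b))$. The mean of $\E[\phi(X_n)\mid\G_n]$ tends to
$\E\phi(X)$, and its second moment $\E[\phi(X_n)\phi(X_n')]$ tends to
$(\E\phi(X))^2$. So it converges to $\E\phi(X)$ in $L^2$. Also
$\E|X_n-\phi(X_n)|\le Cb^{1-p}$, and by Fatou's lemma the same holds for $X$.
Letting $b\to\infty$ gives convergence in $L^1$, and the bound in $L^p$ extends it
to $L^s$.
\end{proof}

\section{Proof of Theorem \ref{CLT}}\label{mainproof}

Assume the hypotheses of Theorem \ref{CLT}, and fix $q\in(2,p)$. We need just one
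estimate. It concerns
\[
\Gamma_n(y,\Y):=\sum_{x\in\Y^y}(1+d_n(x,y))\,|\partial_n(x;y,\Y)|,
\]
which controls both the size and the range of the add-one cost, because
\begin{equation}\label{control}
\bD_n\le\Gamma_n\qquad\text{and}\qquad|\Delta_n-\Delta_n^L|\le\Gamma_n/(1+L).
\end{equation}

\begin{lemm}\label{moment}
We have $\E\,\Gamma_n(Y_n,\Y_{n-1})^q\le C$.
\end{lemm}

\begin{proof}
Put $R_n(x,\Y):=\max\{r,n^{1/m}\min(N_k(x,\Y),\diam\K)\}$, and let
$\ell\in\{n-1,n\}$. If $k=0$, then $R_n=r$. If $k\ge1$ and $t\ge r$, the event
$R_n(Y_1,\Y_\ell)>t$ forces $t<n^{1/m}\diam\K$ and $M<k$, where $M$ counts the other
sample points within $d_n$-distance $t$ of $Y_1$. Given $Y_1$, the variable $M$ is
binomial, so by \eqref{vol},
\begin{equation}\label{tail}
P[R_n(Y_1,\Y_\ell)>t]\le2^k\,\E\,2^{-M}\le2^ke^{-ct^m}.
\end{equation}
Put $U(x,\Y):=(1+R_n(x,\Y))^{m+2}|\xi_n(x,\Y)|$. By \eqref{mom}, \eqref{tail} and
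H\"older's inequality, $U(Y_1,\Y_\ell)$ is bounded in $L^s$ for every $s<p$.

Next put $w(x,y):=(1+d_n(x,y))^{-m-1}$. By \eqref{vol},
\begin{equation}\label{wint}
\sup_x\,n\int w(x,y)\,\mu(dy)\le C\int_0^\infty t^m(1+t)^{-m-2}\,dt\le C .
\end{equation}
Let $w_j:=w(Y_j,Y_n)$ and $W:=\sum_{j\le n}w_j$. Given $Y_n$, the $w_j$ are
independent and lie in $[0,1]$, where $e^u\le1+2u$. So \eqref{wint} gives
$\E e^W\le C$.

By (i), for $x\in\Y$ and $\Y^y\subset\K$ we have $\partial_n(x;y,\Y)=0$ unless
$d_n(x,y)\le R_n(x,\Y^y)$. Also $R_n(x,\Y^y)\le R_n(x,\Y)$. Hence, fixing
$s\in(q,p)$ and using H\"older's inequality for sums,
\begin{equation}\label{Gbound}
\Gamma_n(Y_n,\Y_{n-1})\le\sum_{j\le n}w_jU(Y_j,\Y_n)+\sum_{j<n}w_jU(Y_j,\Y_{n-1})
\le(2W)^{1-1/s}\,\Sigma^{1/s},
\end{equation}
where $\Sigma:=\sum_{j\le n}w_jU(Y_j,\Y_n)^s+\sum_{j<n}w_jU(Y_j,\Y_{n-1})^s$. To bound
$\E\Sigma$, exchange $Y_j$ with $Y_n$ in the $j$th term of the first sum, and
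integrate out $Y_n$ in the second sum using \eqref{wint}. This gives
\[
\E\Sigma\le\E[W\,U(Y_n,\Y_n)^s]+C\,\E\,U(Y_1,\Y_{n-1})^s\le C ,
\]
since all moments of $W$ are bounded. For the same reason, and because $q<s$, the
right side of \eqref{Gbound} is bounded in $L^q$.
\end{proof}

Fix $t\in(0,1)$ and put $i:=\lceil nt\rceil$. We complete the past $\Y_{i-1}$ with
independent futures. Let $Y$ have law $\mu$, and let $\cB_1,\cB_2$ be samples of
size $n-i$ from $\mu$, all independent of each other and of $(Y_j)_{j\ge1}$. Put
\[
Z_{n,1}:=\Delta_n(Y,\Y_{i-1}\cup\cB_1),\qquad Z_{n,2}:=\Delta_n(Y,\Y_{i-1}\cup\cB_2).
\]
Define $Z_{n,1}',Z_{n,2}'$ from the same past and an independent copy
$(Y',\cB_1',\cB_2')$ of $(Y,\cB_1,\cB_2)$. The two pairs are conditionally i.i.d.\
given $\F_{i-1}:=\sigma(Y_1,\ldots,Y_{i-1})$.

\begin{lemm}\label{replica}
We have
\begin{equation}\label{limmom}
\int_\M\E\,\bD(\cH_{\kappa(y)})^q\,\mu(dy)<\infty .
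\end{equation}
Moreover, $(Z_{n,1},Z_{n,2})$ and $(Z_{n,1}',Z_{n,2}')$ converge jointly in
distribution to independent copies of a pair $(Z_1,Z_2)$. Its law is that of
$(\Delta(\cH_a),\Delta(\cH_a[t]))$, mixed over $a=\kappa(Y)$.
\end{lemm}

\begin{proof}
Condition on $(Y,Y')=(y,y')$, which we may take distinct and regular. Apply
$T_{n,y}$ to $\Y_{i-1},\cB_1,\cB_2$, and $T_{n,y'}$ to $\Y_{i-1},\cB_1',\cB_2'$. By
Lemma \ref{Poilim}, these six processes converge jointly to independent Poisson
processes. The first three have intensities $t\kappa(y)$, $(1-t)\kappa(y)$,
$(1-t)\kappa(y)$, and the last three likewise with $y'$. Apply Skorohod's
representation theorem and Lemma \ref{cont}, and then integrate over $(y,y')$. This
proves the stated convergence with $\Delta_n^L,\Delta^L$ in place of
$\Delta_n,\Delta$, and also with $\bD_n^L,\bD^L$.

By Fatou's lemma, \eqref{control} and Lemma \ref{moment},
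$\int\E\,\bD^L(\cH_{\kappa(y)})^q\mu(dy)\le C$ for all $L$. Monotone convergence gives
\eqref{limmom}. In particular, the series defining $Z_1$ and $Z_2$ converge
absolutely, so $\Delta^L\to\Delta$ almost surely on the limit processes. Finally,
\eqref{control} shows that replacing $\Delta_n$ by $\Delta_n^L$ costs at most $C/L$
in $L^1$, uniformly in $n$. We may therefore let $L\to\infty$
\cite[Theorem 3.2]{Bill}.
\end{proof}

The last lemma concerns homogeneous processes only. It rewrites the constants
\eqref{Vdef} and \eqref{ddef} in terms of the add-one cost.

\begin{lemm}\label{constants}
Let $a>0$ and $\cH:=\cH_a$, and suppose $\E\,\bD(\cH)^q<\infty$. Then the integrals in
\eqref{Vdef} and \eqref{ddef} converge absolutely, and
\[
\delta^\xi(a)=\E\,\Delta(\cH),\qquad V^\xi(a)=\int_0^1\E[\Delta(\cH)\Delta(\cH[t])]\,dt .
\]
\end{lemm}

\begin{proof}
The claims about $\delta^\xi(a)$ follow from the Mecke formula and translation
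invariance. For $V^\xi(a)$ we compute one covariance in two ways. For
$f\in C_c(\R^m)$, put $S_f(\cH):=\sum_{x\in\cH}f(x)\xi(x,\cH)$. If $M$ is the number
of points of $\cH$ in a ball $B\subset\R^m$, then by Cauchy--Schwarz and the Mecke
formula,
\[
\E\Bigl(\sum_{x\in\cH\cap B}|\xi(x,\cH)|\Bigr)^2\le a\int_B\E[(M+1)\,\xi(x,\cH)^2]\,dx .
\]
This is finite, since $|\xi(\0,\cH)|\le\bD(\cH)$ and $q>2$. So $S_f\in L^2$, and the
Mecke formula for one and two points applies with absolute convergence. It shows
that the integrand $\psi(u)$ in \eqref{Vdef} is locally integrable, and that
\begin{equation}\label{covmeas}
\Cov(S_f,S_g)=a\int f(x)\int g(x+u)\,\gamma(du)\,dx,\qquad f,g\in C_c(\R^m).
\end{equation}
Here $\gamma$ is the sum of $a\psi(u)\,du$ and an atom of mass $\E\,\xi(\0,\cH)^2$ at
$\0$.

Now let $\nu_\X$ be the signed measure with mass $\partial(u;\0,\X)$ at each
$u\in\X^{\0}$. It has total mass $\Delta(\X)$ and total variation $\bD(\X)$, and
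$\nabla_xS_f(\cH)=\int f(x+u)\,\nu_{\cH-x}(du)$. By stationarity and
Cauchy--Schwarz, $\int\E(\nabla_xS_f)^2dx\le\E\,\bD(\cH)^2\int f^2<\infty$. Hence
\eqref{covid} applies. Since the pair $(\cH,\cH[t])$ is stationary, it gives
\[
\Cov(S_f,S_g)=a\int_0^1\E\iiint f(x+u)\,g(x+v)\,dx\,\nu_{\cH}(du)\,\nu_{\cH[t]}(dv)\,dt .
\]
This is \eqref{covmeas} with $\gamma$ replaced by
\[
\gamma'(A):=\int_0^1\E\iint\1_A(v-u)\,\nu_{\cH}(du)\,\nu_{\cH[t]}(dv)\,dt,
\]
a signed measure of total variation at most $\E\,\bD(\cH)^2$. As $f$ is arbitrary,
the continuous function $x\mapsto\int g(x+u)(\gamma-\gamma')(du)$ vanishes. Taking
$x=\0$ and varying $g$ gives $\gamma=\gamma'$. Thus $\psi$ is integrable, and
equating total masses gives the formula for $V^\xi(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
The assertions on absolute convergence follow from \eqref{limmom} and Lemma
\ref{constants}. So do the identities
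\begin{equation}\label{ident}
\tau^2=\int_0^1\E[Z_1Z_2]\,dt,\qquad
\sigma^2=\int_0^1\bigl\{\E[Z_1Z_2]-(\E Z_1)^2\bigr\}\,dt,
\end{equation}
in which the law of $(Z_1,Z_2)$ depends on $t$, but that of $Z_1$ does not.

Write $H_n(\Y_n)-\E H_n(\Y_n)=\sum_{i=1}^nD_{n,i}$, where
$D_{n,i}:=\E[H_n(\Y_n)\mid\F_i]-\E[H_n(\Y_n)\mid\F_{i-1}]$. The variable
$H_n(\Y_n\setminus\{Y_i\})$ is integrable by \eqref{mom} and does not involve $Y_i$.
Subtracting it from $H_n(\Y_n)$ therefore leaves $D_{n,i}$ unchanged, so
\[
D_{n,i}=G_{n,i}-\E[G_{n,i}\mid\F_{i-1}],\qquad
G_{n,i}:=\E[\Delta_n(Y_i,\Y_n\setminus\{Y_i\})\mid\F_i].
\]
By Lemma \ref{moment} and Jensen's inequality,
\begin{equation}\label{Dbound}
\max_{i\le n}\E|D_{n,i}|^q\le C .
\end{equation}

Let $t\in(0,1)$ and $i=\lceil nt\rceil$. Since $G_{n,i}$ is an average over the
future, its square is an average over two independent futures. Hence
\[
\E[D_{n,i}^2\mid\F_{i-1}]=\E[Z_{n,1}Z_{n,2}\mid\F_{i-1}]-\bigl(\E[Z_{n,1}\mid\F_{i-1}]\bigr)^2 .
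\]
The variables $Z_{n,1}Z_{n,2}$ and $Z_{n,1}$ are bounded in $L^{q/2}$ and $L^q$
respectively. By Lemmas \ref{replica} and \ref{average}, the right side converges in
$L^1$ to $\E[Z_1Z_2]-(\E Z_1)^2$. The $L^1$ error is bounded uniformly in $n$ and
$t$, by \eqref{Dbound}. Bounded convergence and \eqref{ident} now give
\[
\frac1n\sum_{i=1}^n\E[D_{n,i}^2\mid\F_{i-1}]
=\int_0^1\E\bigl[D_{n,\lceil nt\rceil}^2\mid\F_{\lceil nt\rceil-1}\bigr]\,dt
\to\sigma^2\qquad\text{in }L^1 .
\]
Taking expectations yields $n^{-1}\Var H_n(\Y_n)\to\sigma^2$. In view of
\eqref{Dbound}, the martingale central limit theorem yields the normal limit.
\end{proof}

\section{Proofs of Theorems \ref{LLN} and \ref{PoCLT}}\label{other}

\begin{proof}[Proof of Theorem \ref{LLN}]
Let $I,I'$ be uniform on $\{1,\ldots,n\}$, independent of each other and of the
sample. Put $X_n:=\xi_n(Y_I,\Y_n)$ and $X_n':=\xi_n(Y_{I'},\Y_n)$, so that
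$n^{-1}H_n(\Y_n)=\E[X_n\mid\F_n]$. Condition on $I\ne I'$, an event of probability
$1-1/n$, and on $(Y_I,Y_{I'})=(y,y')$, a pair of distinct regular points. The points
$T_{n,y}y'$ and $T_{n,y'}y$ escape to infinity. So Lemma \ref{Poilim}, and Lemma
\ref{cont} with $L=0$, show that $(X_n,X_n')$ converges to a pair of independent
variables distributed as $\xi(\0,\cH_{\kappa(y)})$ and $\xi(\0,\cH_{\kappa(y')})$.
Integrate over $(y,y')$ and apply Lemma \ref{average} to obtain convergence in
$L^s$.

Now assume the hypotheses of Theorem \ref{CLT}. Burkholder's inequality
\cite[Theorem 2.10]{HH} states that
$\E|\sum_iD_{n,i}|^q\le C\,\E(\sum_iD_{n,i}^2)^{q/2}$, and by \eqref{Dbound} this is
at most $Cn^{q/2}$. Hence $P[|H_n(\Y_n)-\E H_n(\Y_n)|>\varepsilon n]=O(n^{-q/2})$ for
each $\varepsilon>0$. Since $q>2$, the Borel--Cantelli lemma gives almost sure
convergence.
\end{proof}

For the rate \eqref{rate} we keep the dependency graph method of
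\cite{AB,PY05,PY13}, but use cubes of the ambient space, so that no charts have to
be matched. A \emph{dependency graph} for a finite family $(X_v)_{v\in V}$ is a graph
on $V$ such that two disjoint subfamilies are independent whenever no edge joins
them. Suppose that the $X_v$ are centered, $\Var\sum_vX_v=1$, and $q\in(2,3]$. Chen
and Shao \cite[Theorem 2.7]{CS} show that
\begin{equation}\label{CSbound}
\sup_t\Bigl|P\Bigl[\sum_vX_v\le t\Bigr]-\Phi(t)\Bigr|\le C\,|V|\max_v\E|X_v|^q,
\end{equation}
where $C$ depends only on a bound for the degrees of the graph.

\begin{proof}[Proof of Theorem \ref{PoCLT}]
Fix $q\in(2,3]$ with $q<p$. If $M$ is the number of points of $\Po_\la$ in a Borel
set $Q$, then H\"older's inequality and the Mecke formula give
\begin{equation}\label{block}
\E\Bigl(\sum_{x\in\Po_\la\cap Q}|\xi_\la(x,\Po_\la)|\Bigr)^q
\le\la\int_Q\E\bigl[(M+1)^{q-1}|\xi_\la(x,\Po_\la)|^q\bigr]\,\mu(dx)
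\le C(1+\la\mu(Q))^q .
\end{equation}
In particular $F_\la\in L^2$.

Lemma \ref{moment} holds with $(\la,Y,\Po_\la)$ in place of $(n,Y_n,\Y_{n-1})$, where
$Y$ is independent of $\Po_\la$. Indeed, the bounds on $\E\,2^{-M}$ and $\E e^W$ in
its proof now come from the Poisson Laplace functional. The exchange of points is
made conditionally on their number. By \eqref{wint} and the Mecke formula, the
second sum in $\Sigma$ has mean at most $C\,\E\,U(Y,\Po_\la)^s$. The rest is
unchanged.

For regular $y$, \eqref{blow} holds with $\la$ in place of $n$, and gives
$T_{\la,y}\Po_{t\la}\tod\cH_{t\kappa(y)}$. So the proof of Lemma \ref{replica} yields
\eqref{limmom}, and shows that
$(\Delta_\la(Y,\Po_\la),\Delta_\la(Y,\Po_\la[t]))\tod(Z_1,Z_2)$. By \eqref{covid}, the
bound in $L^q$ and Lemma \ref{constants},
\[
\la^{-1}\Var F_\la=\int_0^1\E[\Delta_\la(Y,\Po_\la)\Delta_\la(Y,\Po_\la[t])]\,dt
\to\int_0^1\E[Z_1Z_2]\,dt=\tau^2<\infty .
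\]
If $\tau^2=0$, the central limit theorem follows from Chebyshev's inequality.
Otherwise it follows from \eqref{rate}, which we need only prove for large $\la$.

Put $b:=(\beta\log\la)^{1/m}$, and let $F_\la'$ be the sum of those terms of $F_\la$
with $R_\la(x,\Po_\la)\le b$. By the Mecke formula and the Poisson version of
\eqref{tail}, $P[F_\la\ne F_\la']\le2^k\la^{1-c\beta}$. By \eqref{block} and
H\"older's inequality,
$\|F_\la-F_\la'\|_{L^2}\le C\la\,P[F_\la\ne F_\la']^{1/2-1/q}$. Choose $\beta$ so that
both quantities are at most $\la^{-1}$. Then the means of $F_\la$ and $F_\la'$ differ
by at most $\la^{-1}$, and so do their standard deviations. Replacing $F_\la$ by
$F_\la'$ therefore changes the left side of \eqref{rate} by $O(\la^{-1})$.

Tile $\R^d$ by half-open cubes of side $b\la^{-1/m}$. Only $O(\la b^{-m})$ of them
meet $\K$, since $\K$ lies in finitely many bounded Lipschitz graphs. The
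contribution of a cube to $F_\la'$ is determined by the points in that cube and the
cubes touching it. So these contributions have a dependency graph with degrees at
most $5^d$. By \eqref{block} and \eqref{vol}, their $q$th moments are $O(b^{mq})$.
Since $\Var F_\la'\sim\tau^2\la$, after centering and scaling \eqref{CSbound} gives
the bound $C\la b^{-m}\cdot b^{mq}\la^{-q/2}$. This is \eqref{rate}.
\end{proof}

\end{document}
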